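\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand\Hy{\mathbb{H}}
\newcommand\sys{{\rm sys}}
\newcommand\sysg{{\rm sysg}}
\newcommand\dist{{\rm dist}}

\begin{document}
\title{On systolic genus and Ptolemy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Belolipetsky's theorem that the genus $g$ of a surface subgroup of a closed hyperbolic $3$-manifold $M$ is at least $\exp((\frac12-\epsilon)\sys_1(M))$ once the systole $\sys_1(M)$ is large. Two applications of Ptolemy's inequality to the points of one orbit show that $\cosh(\frac12\sys_1(M))\le 6g-3$, with no restriction on the systole. No metric on the surface is constructed and no areas are used. The same proof works in every dimension and in variable negative curvature.
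\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic $3$-manifold. If all closed geodesics of $M$ are long, then $\pi_1(M)$ has no surface subgroups of small genus. Belolipetsky \cite[Theorem~2.1]{Bel} proved this principle in the following quantitative form. Write $\sys_1(M)$ for the least length of a closed geodesic and $\sysg(M)$ for the least genus of a surface subgroup. Then for each $\epsilon>0$ the inequality
$$\sysg(M)\ge e^{(\frac12-\epsilon)\sys_1(M)}$$
holds as soon as $\sys_1(M)$ is large enough. The results of \cite{Bel} and \cite{BD} on congruence covers and on free subgroups of $3$-manifold groups rest on this estimate.

The earlier proofs that we know all construct a metric on the surface and then estimate its area from both sides. In \cite{Bel} the metric comes from a minimal immersion or a harmonic map, and the lower bound for the area is Gromov's systolic inequality with the constant of Katz--Sabourau \cite{KS}. A shorter route, familiar to experts, uses Thurston's pleated surfaces \cite[Chapter~8]{Th} (see \cite{AR} for related bounds). It makes the surface hyperbolic and its map to $M$ $1$-Lipschitz. The surface then contains a disc of radius $\frac12\sys_1(M)$, and the Gauss--Bonnet theorem gives
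\begin{equation}\label{eq:disc}
\cosh\bigl(\tfrac12\sys_1(M)\bigr)\le 2\,\sysg(M)-1.
\end{equation}
Here the work lies in the existence theorem: one spins a triangulation to a lamination and shows that the resulting ideal triangles assemble into a closed hyperbolic surface. One can use finite geodesic triangles instead, as in Bachman--Cooper--White \cite{BCW} and Martin-Baillon \cite{MB}. It is then necessary to control the cone angle, to treat degenerate triangles, and to compare areas on a singular surface or else to smooth it.

In this paper we dispense with both the metric and the area. Theorem~\ref{thm1} states that every closed hyperbolic $3$-manifold satisfies
$$\cosh\bigl(\tfrac12\sys_1(M)\bigr)\le 6\,\sysg(M)-3,$$
which implies Belolipetsky's theorem with an explicit threshold for the systole. The proof measures the edges of a one-vertex triangulation by $\sinh(\frac12\dist)$, where the distance is taken between orbit points in $\Hy^3$. Ptolemy's inequality shows that in a triangulation of least weight these numbers obey the triangle inequality. A second use of Ptolemy's inequality shows that exponentially many such triangles are needed to go halfway around the vertex.

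The devices in this argument come from the theory of Delaunay triangulations. Our edge sizes and our function $h$ are analogues of Penner's $\lambda$-lengths and $h$-lengths, and our weight is modelled on the volume of the cones over the faces in his convex hull construction \cite{Pen}. The idea of examining the largest edge which violates the triangle inequality is that of Gu--Luo--Sun--Wu \cite[Lemma~4.2]{GLSW}; it is applied to $\sinh(\frac12\dist)$ on hyperbolic cone surfaces in \cite{GGLSW}. Descent by flips was used by Bowditch \cite{Bow} to find short curves for punctured torus groups. What we add is the observation that Ptolemy's \emph{inequality} suffices to run such an argument directly on an orbit in the ambient space, and that the outcome bounds the genus. No result of these papers is assumed below.

Section~\ref{sec:genus} contains the whole proof. In Section~\ref{sec:comments} we extend it to higher dimensions and improve the constant.

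\medskip

\noindent\textsc{Notation.} We denote by $S_g$ the closed orientable surface of genus $g\ge1$. For two points of a metric space we put $\lambda(x,y)=\sinh(\frac12\dist(x,y))$.

\section{Systolic genus}\label{sec:genus}

Following \cite{Bel}, the \emph{systolic genus} $\sysg(M)$ is the least $g\ge 1$ such that $\pi_1(S_g)$ embeds in $\pi_1(M)$, or $\infty$ if there is no such $g$. Before stating the theorem we recall some classical facts.

Any four points of $\Hy^3$ satisfy \emph{Ptolemy's inequality}
\begin{equation}\label{eq:pt}
\lambda(x,z)\lambda(y,w)\le\lambda(x,y)\lambda(z,w)+\lambda(y,z)\lambda(w,x).
\end{equation}
Indeed, in the upper half-space model $\lambda(x,y)=|x-y|/(2\sqrt{x_3y_3})$, so \eqref{eq:pt} is the Euclidean Ptolemy inequality divided by $4\sqrt{x_3y_3z_3w_3}$.

Fix a point $v\in S_g$. By a \emph{triangulation} we mean a decomposition of $S_g$ into topological triangles, with sides glued in pairs, whose only vertex is $v$. An example is the standard $4g$-gon cut by diagonals. By Euler's formula every triangulation has $4g-2$ triangles, so there are $12g-6$ corners around $v$.

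Every edge is non-trivial in $\pi_1(S_g,v)$. Otherwise it would bound a disc made of $F$ triangles and $E$ edges with $1-E+F=1$ and $3F=2E-1$, whence $F=-1$. Also, every edge borders two different triangles, since an orientable gluing of two sides of one triangle produces a vertex with only one corner. Hence every edge can be \emph{flipped}, that is, replaced by the other diagonal of the quadrilateral formed by these two triangles. The result is again a triangulation.

\begin{theorem}\label{thm1}
Every closed hyperbolic $3$-manifold $M$ satisfies
$$\cosh\bigl(\tfrac12\sys_1(M)\bigr)\le 6\,\sysg(M)-3.$$
In particular, if $\epsilon>0$ and $\sys_1(M)\ge(\log 12)/\epsilon$, then
$$\sysg(M)\ge e^{(\frac12-\epsilon)\sys_1(M)},$$
and so $\liminf\,(\log\sysg(M))/\sys_1(M)\ge\frac12$ as $\sys_1(M)\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma=\pi_1(S_g,v)$ is a subgroup of $\pi_1(M)$. It acts freely and properly discontinuously on $\Hy^3$. As $M$ is closed, each non-trivial element translates along an axis by at least $\sys_1(M)$, and only finitely many translation lengths lie below any given bound.

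An edge of a triangulation represents a pair of non-trivial elements $\gamma^{\pm1}\in\Gamma$. Among all edges of all triangulations choose an edge $e_0$, representing $\alpha^{\pm1}$, whose translation length $\ell$ is the least. Take a point $o$ on the axis of $\alpha$ and put $\sigma=\sinh(\ell/2)$. Define the \emph{size} of an edge representing $\gamma^{\pm1}$ to be $\lambda(o,\gamma o)$. All sizes are at least $\sigma$, and the size of $e_0$ equals $\sigma$.

Fix a lift $\tilde v$ of $v$ to the universal cover of $S_g$, and label each vertex $\gamma\tilde v$ by the point $\gamma o\in\Hy^3$. The size of an edge is then $\lambda(x,y)$, where $x$ and $y$ label the ends of any of its lifts.

The \emph{weight} of a triangulation is the sum, over its triangles, of the product of the sizes of the three sides. If the weight is at most $C$, then all sizes are at most $C/\sigma^2$. Since a ball contains finitely many points of $\Gamma o$, the weight takes finitely many values below $C$. We can therefore choose a triangulation $T$ of least weight among those containing $e_0$. We claim that the sizes $a,b,c$ of the sides of any triangle of $T$, taken in any order, satisfy
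\begin{equation}\label{eq:tri}
c\le a+b.
\end{equation}

Suppose not, and choose a violation $c>a+b$ with $c$ as large as possible. Let $e$ be the side of size $c$. As $c>2\sigma$, we have $e\ne e_0$. Lift the quadrilateral with diagonal $e$, and let $x,y,z,w$ label its vertices in cyclic order, so that
$$a=\lambda(x,y),\quad b=\lambda(y,z),\quad c=\lambda(x,z).$$
Put
$$a'=\lambda(z,w),\quad b'=\lambda(w,x),\quad c'=\lambda(y,w).$$
We have $|a'-b'|\le c$, for otherwise the triangle $xzw$ would give a violation with a larger side. Together with $c>a+b$ and \eqref{eq:pt}, this gives
\begin{align*}
c^2(ab+a'b')&>(a'-b')^2\,ab+(a+b)^2\,a'b'\\
&=(aa'+bb')(ab'+a'b)\\
&\ge cc'(ab'+a'b).
\end{align*}
Thus $abc+a'b'c>ab'c'+a'bc'$, which says that flipping $e$ lowers the weight. The flip keeps $e_0$, so this contradicts the choice of $T$ and proves \eqref{eq:tri}.

We now go around the vertex. For $x,y\in\Hy^3\setminus\{o\}$ put
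$$h(x,y)=\frac{\lambda(x,y)}{\lambda(o,x)\,\lambda(o,y)}.$$
Taking $w=o$ in \eqref{eq:pt} and dividing by $\lambda(o,x)\lambda(o,y)\lambda(o,z)$, we get
\begin{equation}\label{eq:h}
h(x,z)\le h(x,y)+h(y,z).
\end{equation}
If $o,x,y$ label the vertices of a lifted triangle of $T$, then by \eqref{eq:tri}
\begin{equation}\label{eq:step}
h(x,y)\le\frac1{\lambda(o,x)}+\frac1{\lambda(o,y)}\le\frac2\sigma.
\end{equation}

The two lifts of $e_0$ at $\tilde v$ divide the $12g-6$ triangles around $\tilde v$ into two fans, one of which has $m\le 6g-3$ triangles. Its outer vertices are labelled, in order, by $x_0=\alpha^{-1}o,\ x_1,\ \dots,\ x_m=\alpha o$. Since $o$ lies on the axis of $\alpha$, we have $\dist(x_0,x_m)=2\ell$. Hence, by \eqref{eq:h} and \eqref{eq:step},
$$\frac{2\cosh(\ell/2)}{\sigma}=\frac{\sinh\ell}{\sigma^2}=h(x_0,x_m)\le\sum_{i=1}^m h(x_{i-1},x_i)\le\frac{2(6g-3)}{\sigma}.$$
As $\ell\ge\sys_1(M)$, the first assertion follows. It implies $\sysg(M)>\frac1{12}e^{\sys_1(M)/2}$, which gives the others.
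\end{proof}

\section{Comments on higher dimensions and the constant}\label{sec:comments}

\subsection{}
The dimension played no role in the proof, and constant curvature was used only to check \eqref{eq:pt}. We therefore also recover the general result \cite[Theorem~5.1]{Bel}, which was proved there with harmonic maps.

\begin{theorem}\label{thm2}
If $M$ is a closed Riemannian manifold with sectional curvature at most $-k<0$, then
$$\cosh\Bigl(\frac{\sqrt k}{2}\,\sys_1(M)\Bigr)\le 6\,\sysg(M)-3.$$
\end{theorem}

\begin{proof}
After multiplying all lengths by $\sqrt k$, we may assume that $k=1$. The universal cover of $M$ is then a CAT$(-1)$ space. By \cite[Proposition~II.1.11]{BH}, for any quadrilateral in such a space there is a quadrilateral in $\Hy^2$ with the same four side lengths and with each diagonal at least as long. Hence \eqref{eq:pt} holds in the universal cover, as observed in \cite[Proposition~3.1]{MS}. The facts about axes and translation lengths hold in every closed negatively curved manifold, so the proof of Theorem~\ref{thm1} applies word for word.
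\end{proof}

\subsection{}
Theorem~\ref{thm1} is weaker than \eqref{eq:disc} by a factor of $3$, which does not affect the exponent. A closer look at the same triangulation removes this loss.

\begin{prop}\label{prop1}
Every closed hyperbolic $3$-manifold $M$ satisfies
$$\sinh\bigl(\tfrac12\sys_1(M)\bigr)\le\frac3\pi\,\bigl(2\,\sysg(M)-1\bigr).$$
\end{prop}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm1}. In the ball model centred at $o$ we have $\lambda(x,y)^2=|x-y|^2/((1-|x|^2)(1-|y|^2))$. With $x^*=x/|x|^2$ this gives
$$h(x,y)=|x^*-y^*|,\qquad \frac1{\lambda(o,x)}=\sqrt{|x^*|^2-1}.$$
Let $P$ be the closed Euclidean polygon with vertices $x^*$, where $x$ runs in cyclic order through the labels of the $12g-6$ neighbours of $\tilde v$.

No side $[x^*,y^*]$ of $P$ meets the open unit ball. Otherwise its point $p$ nearest to the origin would be an interior point of the side with $|p|<1$. The side would then have length $\sqrt{|x^*|^2-|p|^2}+\sqrt{|y^*|^2-|p|^2}$, contrary to the first inequality in \eqref{eq:step}. So radial projection to the unit sphere does not increase the length of $P$. The projected curve passes through the antipodal directions of $\alpha o$ and $\alpha^{-1}o$, hence $P$ has length at least $2\pi$.

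On the other hand, a triangle of $T$ with sizes $a\le b\le c$ contributes $(a^2+b^2+c^2)/(abc)$ to the length of $P$ through its three corners. By \eqref{eq:tri} we have $0\le c-b\le b$, so
$$a^2+b^2+c^2=a^2+(c-b)^2+2bc\le b^2+b(c-b)+2bc=3bc.$$
The contribution is thus at most $3/a\le 3/\sigma$, and we obtain $2\pi\le 3(4g-2)/\sigma$.
\end{proof}

For $\sysg(M)\ge3$ this is stronger than \eqref{eq:disc}. It has the same leading term as the slightly better bound
$$\cosh\bigl(\tfrac12\sys_1(M)\bigr)\le\Bigl(2\sin\frac{\pi}{12\,\sysg(M)-6}\Bigr)^{-1},$$
which follows from pleated surfaces together with Bavard's sharp estimate \cite{Bav} for embedded discs in hyperbolic surfaces. The question raised in \cite{Bel} of the optimal exponent is not addressed by our argument.

\end{document}
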